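\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\Pb{\mathbb{P}}
\def\Eb{\mathbb{E}}
\def\Rb{\mathbb{R}}
\def\Zb{\mathbb{Z}}
\def\Ic{\mathcal{I}}
\def\Cc{\mathcal{C}}
\def\Gc{\mathcal{G}}
\def\Kc{\mathcal{K}}
\def\Ph{\widehat{\mathbb{P}}}
\def\Eh{\widehat{\mathbb{E}}}

\begin{document}

\title{Biased random walk on supercritical percolation:\\ A devil's staircase for the direction of motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the direction in which a biased random walk escapes to infinity on the infinite cluster of supercritical percolation on $\Zb^d$, $d\geq2$. For every $p\in(p_c,1)$ and every direction of the bias, we prove that the direction of escape converges as the strength of the bias diverges, and that the possible limits form a set of Hausdorff dimension zero. In the plane, the limiting angle of escape is a strictly increasing function of the angle of the bias, it jumps at every rational slope, and it is the sum of its jumps. Consequently, the field needed to steer the walk in a prescribed direction is asymptotically a complete devil's staircase function of that direction. The proofs combine regeneration estimates that are uniform in the bias with an ordering property of maximal spanning trees.
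\end{abstract}

\section{Introduction}

Two basic questions can be asked about a particle driven through a disordered medium: how fast does it move, and where does it go? For biased random walk on a supercritical percolation cluster, a model that goes back to Barma and Dhar \cite{BD}, much is known about the first. The speed is positive for weak bias and zero for strong bias \cite{BGP,S}. Fribergh and Hammond \cite{FH} located the transition and found the exponent of the displacement beyond it, and Bowditch and Croydon \cite{BC} found the exponent of the anomalous fluctuations in the ballistic regime. A survey is given in \cite{BF}.

The second question is less well understood. Fribergh and Hammond, in a remark following their main theorem, ask how the direction of the velocity depends on that of the bias. The closest result that we know of is Fribergh's first order expansion of the velocity at $p=1$, for a fixed bias \cite{F}. A direction of escape continues to exist when the speed vanishes, and in this article we describe it for strong bias, at every supercritical density.

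The outcome is a form of \emph{directional locking}. In the physics literature this term refers to a devil's staircase relating the angle of a driving force to the angle of motion. It has been studied for particles on periodic substrates \cite{KTG,RN}, and is not expected for a single particle on a random substrate \cite{RR}. In our model it is the disorder that produces the staircase. On the full lattice, a strongly biased walk simply follows the nearest axis, if that is unique. Once any positive density of edges is removed, every rational slope becomes a resonance.

We begin with the model. Let $d\geq2$, and let $P_p$ be the law of Bernoulli bond percolation $\omega$ on $\Zb^d$ with parameter $p\in(p_c(d),1)$. Write $\Ic$ for the event that the cluster of the origin is infinite. The bias is a vector $\ell=\lambda\vec\ell$, where $\lambda>0$ and $\vec\ell\in\mathbb{S}^{d-1}$. An open edge $\{x,y\}$ has conductance $e^{(x+y)\cdot\ell}$, and a closed edge has conductance zero. Under $P^\omega_x$, the walk $(X_n)_{n\geq0}$ starts from $x$ and crosses edges with probabilities proportional to their conductances (it stays put if $x$ is isolated). We set
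\[\Pb(\cdot)=\int P_0^\omega(\cdot)\,P_p(\mathrm{d}\omega),\qquad \Pb_p=\Pb(\cdot\mid\Ic).\]
The supremum norm is denoted by $|\cdot|$, and the Euclidean norm by $\|\cdot\|$.

By \cite{S}, $X_n/n$ converges $\Pb_p$-a.s.\ to a deterministic vector $\vec v$. By \cite{FH}, there is a constant $\lambda_c\in(0,\infty)$, depending on $d$, $p$ and $\vec\ell$, such that $\vec v\cdot\ell>0$ if $\lambda<\lambda_c$ and $\vec v=0$ if $\lambda>\lambda_c$. Our object of study is
\[u(\ell)=\lim_{n\to\infty}\frac{X_n}{\|X_n\|},\]
which equals $\vec v/\|\vec v\|$ when $\lambda<\lambda_c$. For large $\lambda$, we check in Section \ref{s:reg} that this limit exists $\Pb_p$-a.s., is deterministic, satisfies $u(\ell)\cdot\ell>0$, and is continuous in $\ell$.

Our first result says that, for strong bias, $u(\ell)$ is essentially determined by the order in which $\ell$ ranks the lattice points near the origin. Say that two biases $\ell,\ell'$ \emph{agree up to $R$} if, for every $z\in\Zb^d$ with $|z|\leq R$, the numbers $\ell\cdot z$ and $\ell'\cdot z$ are either both zero, both at least $R^2$, or both at most $-R^2$.

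\begin{thm}\label{t:main}
Let $d\geq2$ and $p\in(p_c(d),1)$.
\begin{enumerate}
\item[(a)] For every $A>0$ there exists $R_A<\infty$ such that, if $R\geq R_A$ and $\ell,\ell'$ agree up to $R$, then
\[\|u(\ell)-u(\ell')\|\leq R^{-A}.\]
\item[(b)] The limit $U(\vec\ell\,)=\lim_{\lambda\to\infty}u(\lambda\vec\ell\,)$ exists for every $\vec\ell\in\mathbb{S}^{d-1}$, and the closure of the range of $U$ has Hausdorff dimension zero. Moreover, for Lebesgue almost every $\vec\ell$ and every $A>0$,
\[\|u(\lambda\vec\ell\,)-U(\vec\ell\,)\|=O(\lambda^{-A}),\qquad \|U(\vec\ell\,')-U(\vec\ell\,)\|=O\big(\|\vec\ell\,'-\vec\ell\,\|^A\big).\]
\end{enumerate}
\end{thm}

In particular, outside a set of directions of dimension zero, a strongly biased walk does not follow the field. The theorem does not exclude that $U$ takes only finitely many values, as it does when $p=1$. Our second result shows that in the plane the opposite extreme occurs.

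For $d=2$ and $\ell=\lambda(\cos\alpha,\sin\alpha)$, let $\varphi_\lambda(\alpha)\in(\alpha-\pi/2,\alpha+\pi/2)$ be the angle of $u(\ell)$, and put $\varphi(\alpha)=\lim_{\lambda\to\infty}\varphi_\lambda(\alpha)$. Call $\alpha$ \emph{rational} if $(\cos\alpha,\sin\alpha)$ is orthogonal to a non-zero lattice vector, and let $w_\alpha$ be a shortest such vector.

\begin{thm}\label{t:plane}
Let $d=2$ and $p\in(1/2,1)$.
\begin{enumerate}
\item[(a)] The function $\varphi$ is strictly increasing, and its increments are the sums of its jumps. It is continuous at $\alpha$ if and only if $\alpha$ is not rational. For every $A>0$ and every rational $\alpha$,
\[e^{-C|w_\alpha|}\leq\varphi(\alpha+)-\varphi(\alpha-)\leq C_A|w_\alpha|^{-A},\]
where $C$ and $C_A$ do not depend on $\alpha$.
\item[(b)] Define $\Theta(\beta)=\alpha$ for $\beta\in[\varphi(\alpha-),\varphi(\alpha+)]$. Then $\Theta:\Rb\to\Rb$ is continuous and non-decreasing. It has one plateau at each rational angle and no others, and the complement of the open plateaux is a Cantor set of Hausdorff dimension zero. For large $\lambda$ the map $\varphi_\lambda$ is onto, and
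\begin{equation}\label{e:inverse}
\lim_{\lambda\to\infty}\sup_{\alpha\in\Rb}\left|\Theta(\varphi_\lambda(\alpha))-\alpha\right|=0.
\end{equation}
\end{enumerate}
\end{thm}

Thus a strong field can steer the walk in any direction $\beta$, but to do so its own direction must approach $\Theta(\beta)$, which is rational for all $\beta$ outside a set of dimension zero.

The mechanism is as follows. For large $\lambda$, the walk leaves each trap by the outlet of largest conductance, so that it explores the cluster as invasion percolation would. (For independent, widely spread conductances, this principle is due to Newman and Stein \cite{NS}.) Two outlets that differ by a lattice vector $w$ exchange roles when $\ell\cdot w$ changes sign. Traps whose outlets are far apart are rare, which explains Theorem \ref{t:main}. To make this rigorous, we need a regeneration structure in the spirit of \cite{S,SZ} whose tails are controlled uniformly in $\lambda$; the constants in \cite{FH,S} depend on $\lambda$. For Theorem \ref{t:plane}, we must also show that the effects of different traps do not cancel. This follows from a planar ordering of optimal paths, together with the construction of a `switch' that separates two such paths. The last step is reminiscent of the proof that the edge speed of oriented percolation is strictly monotone \cite{D}.

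Our results concern the sub-ballistic phase. They leave open the behaviour of $u$ for $\lambda<\lambda_c$, which is the range in which the question was posed in \cite{FH}. We expect that $U$ is discontinuous across every rational hyperplane when $d\geq3$, but our proof of this in the plane is topological and does not extend.

Section \ref{s:unif} contains the uniform estimates, Section \ref{s:limit} the proof of Theorem \ref{t:main}, and Section \ref{s:plane} that of Theorem \ref{t:plane}. The letter $A$ denotes an arbitrary positive exponent. Constants $c,C\in(0,\infty)$ may vary between appearances and depend on $d$, $p$ and $A$, but never on $\ell$. All estimates are asserted for $\lambda$ above a threshold which, in Sections \ref{s:unif} and \ref{s:limit}, depends only on $d$, $p$ and $A$.

\section{Estimates uniform in the bias}\label{s:unif}

We picture the bias as pointing upwards, and call $h(x)=x\cdot\vec\ell$ the \emph{height} of $x$. The height $h(f)$ of an edge $f$ is that of its midpoint, so an open edge has conductance $e^{2\lambda h(f)}$. We write $f_n=\{X_{n-1},X_n\}$, $\Delta_L=\inf\{n:h(X_n)\geq L\}$ and $B(x,r)=\{y\in\Zb^d:|y-x|\leq r\}$.

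Let $e_1$ be a unit lattice vector of maximal height, and set $a=h(e_1)\in[d^{-1/2},1]$. Coordinates refer to an orthonormal lattice basis $e_1,\dots,e_d$. If the edge $\{x,x+e_1\}$ is open, then the walk at $x$ crosses it with probability at least $1/(2d)$, whatever the value of $\lambda$.

\subsection{Confinement}

The aim of this subsection is to prove that the walk neither strays far sideways nor descends far.

\begin{prop}\label{p:conf}
Let $\Cc_L$ be the event that
\begin{enumerate}
\item[(i)] $\Delta_L<\infty$, and $X_n\in B(0,L^4)$ for all $n<\Delta_L$;
\item[(ii)] $h(f_n)>h(X_m)-\sqrt L$ whenever $m\leq\Delta_L$ and $n>m$.
\end{enumerate}
Then $\Pb(\Ic\setminus\Cc_L)\leq CL^{-A}$ for all $L\geq1$.
\end{prop}

Our percolation input is the standard local uniqueness estimate, which rests on \cite{GM} for $d\geq3$ and on duality for $d=2$ (see \cite{PP} and \cite[Section 7.4]{G}): with probability at least $1-Ce^{-cm}$,
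\begin{equation}\label{e:LU}
\begin{minipage}{0.85\textwidth}
$B(x,m)$ contains an open path of diameter at least $m$, and any two open paths of diameter at least $m$ in $B(x,3m)$ are connected within $B(x,5m)$.
\end{minipage}
\end{equation}
Define the cone
\[K=\{y\in\Zb^d:0\leq y_j\leq y_1/(2d)\text{ for }2\leq j\leq d\}.\]
We have $h(y)\geq ay_1/2$ on $K$, and every edge of $K$ has height at least $a/2$. The same is true of the reflections of $K$ in the coordinates $j\geq2$. Let $\Kc$ be the event that there is an infinite open path from $0$ in $K$.

\begin{lem}\label{l:perc}
(a) $\kappa:=P_p(\Kc)>0$.\\
(b) With probability at least $1-Ce^{-cr}$, either the cluster of $0$ is contained in $B(0,r)$, or there is an infinite open path from $0$ whose edges all have height at least $-r$.
\end{lem}
\begin{proof}
Suppose that \eqref{e:LU} holds for a sequence of pairs $(x_i,m_i)$ with $m_i$ non-decreasing and $B(x_{i+1},m_{i+1})\subseteq B(x_i,3m_i)$. Then the paths that it provides are all connected within $\bigcup_iB(x_i,5m_i)$.

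For (a), take $x_i=i(4d,1,\dots,1)$ and $m_i=\lceil\sqrt i\,\rceil$ for large $i$. By the Borel--Cantelli lemma, $K$ almost surely contains an infinite open path. As $K$ is connected, Harris' inequality gives $\kappa>0$.

For (b), take $x_0=0$, $m_i=m+i$ and $x_{i+1}=x_i+m_ie_1$. All of the boxes $B(x_i,5m_i)$ lie above height $-Cm$, and \eqref{e:LU} holds for all $i$ with probability at least $1-Ce^{-cm}$. Choose $m$ to be a small multiple of $r$.
\end{proof}

Next, let $Q\subseteq\Zb^d$ be finite, let $N$ be the number of edges that meet $Q$, and let $T$ be the exit time of $Q$. For $y\in Q$, write $b(y)$ for the maximum, over open paths from $y$ to $Q^c$, of the height of the lowest edge of the path.

\begin{lem}\label{l:descent}
If $y\in Q$ is connected to $Q^c$ and $s>0$, then
\begin{align}
P_y^\omega\big(h(f_n)\leq b(y)-s\text{ for some }n\leq T\big)&\leq2N^2e^{-2\lambda s},\label{e:d1}\\
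P_y^\omega\big(h(f_n)\leq b(X_m)-s\text{ for some }m<n\leq T\big)&\leq2|Q|N^2e^{-2\lambda s}.\label{e:d2}
\end{align}
\end{lem}
\begin{proof}
The expected number of crossings of an edge in a given direction up to time $T$ is at most its conductance times the effective resistance between $y$ and $Q^c$ (see \cite[Chapter 2]{LP}). This resistance is at most $Ne^{-2\lambda b(y)}$. Summing over directed edges gives \eqref{e:d1}. Applying \eqref{e:d1} at the first visit to each vertex of $Q$ gives \eqref{e:d2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:conf}]
We may assume that $L$ is large. Take $Q=Q_L=\{y\in B(0,L^4):h(y)<L\}$, so that the right-hand side of \eqref{e:d2} is at most $CL^{12d}e^{-2\lambda s}$. Set $s=(6d+A)\lambda^{-1}\log L$. By Lemmas \ref{l:perc}(b) and \ref{l:descent}, outside a subset of $\Ic$ of probability at most $CL^{-A}$ we have
\begin{equation}\label{e:good}
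b(0)\geq-L/2,\qquad h(f_n)>b(X_m)-s\quad\text{for all }m<n\leq T.
\end{equation}
In particular, the walk then stays above height $-L$ until time $T$.

Let $T_j$ be the exit time of the cylinder $\Lambda_j=\{y:\max_{i\geq2}|y_i|\leq3Lj\}$, and let $J=\lfloor L^3/(3d)\rfloor-1$. If \eqref{e:good} holds and (i) fails, then $X_T$ lies outside $B(0,L^4)$ and has height in $(-L,L)$. Hence $T_{J+1}\leq T$.

At each time $T_j$ we perform a trial. Let $z=X_{T_j}$ and $k=\lceil s/a\rceil+1$, and let $K'$ be a reflection of $K$ such that $z+K'$ does not meet $\Lambda_j$. The trial succeeds if the next $k$ steps of the walk are all equal to $e_1$, and there is an open path in $z+ke_1+K'$ from its apex to relative first coordinate $\lfloor4dL\rfloor$. (It is also deemed to succeed if $T_j=\infty$.) The segment and truncated cone used here lie in $\Lambda_{j+1}\setminus\Lambda_j$. Thus, given the walk up to time $T_j$ and the edges that meet $\Lambda_j$, the trial succeeds with probability at least
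\[\kappa\,(p/2d)^k\geq c/L,\]
provided that $\lambda$ is large. Its outcome is determined by the corresponding information at time $T_{j+1}$. Consequently, more than $2dL$ of the first $J$ trials succeed, except with probability $Ce^{-cL^2}$.

Suppose now that \eqref{e:good} holds and $T_{J+1}\leq T$. Put $M_j=\max_{n<T_j}b(X_n)$. At the $j$th trial, \eqref{e:good} gives $h(z)>M_j-s-a/2$. If this trial succeeds, then the open path in the cone reaches height $L$, and so
\[M_{j+1}\geq b(z+ke_1)\geq h(z)+ka+a/2\geq M_j+a.\]
Since $-L/2\leq M_j\leq L+1$, there are at most $2dL$ successes. This proves that (i) fails with probability at most $CL^{-A}$.

For (ii), let $L_i=2^iL$. By what we have just shown and Lemmas \ref{l:perc}(b) and \ref{l:descent}, the following hold for every $i\geq0$, outside a subset of $\Ic$ of probability at most $CL^{-A}$. Property (i) holds at scale $L_{i+1}$; with $Q=Q_{L_{i+1}}$, every $y\in Q$ in an infinite cluster satisfies $b(y)\geq h(y)-\sqrt{L_i}/2$; and the event in \eqref{e:d2} does not occur for $s=\sqrt{L_i}/2$. Then $h(f_n)>h(X_m)-\sqrt{L_i}$ for all $m<n\leq\Delta_{L_{i+1}}$. The case $i=0$ gives (ii) for $n\leq\Delta_{2L}$. The cases $i\geq1$, with $m=\Delta_{L_i}$, show that all later edges have height at least $2L-\sqrt{2L}\geq L+1$.
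\end{proof}

\subsection{Regeneration times}\label{s:reg}

Let $G_x$, the \emph{gate} at $x$, be the event that the $2d-1$ edges at $x-e_1$ other than $\{x-2e_1,x-e_1\}$ are open. Define
\[\Pb_*=\Pb(\cdot\mid G_0),\qquad D=\inf\{n\geq1:h(f_n)\leq-a/2\},\qquad S=\{D=\infty\},\]
and $H=\{y\in\Zb^d:h(y)>-a\}$. Before time $D$ the walk stays in $H$. Hence its path up to time $D$ depends only on the edges that meet $H$. Under $\Pb_*$ we have $S\subseteq\Ic$ almost surely, since a walk on a finite cluster eventually crosses the edge $\{-e_1,0\}$.

\begin{lem}\label{l:success}
(a) As $\lambda\to\infty$, $\Pb_*(\Kc\setminus S)\to0$ uniformly in $\vec\ell$. In particular, $\Pb_*(S)\geq\kappa/2$.\\
(b) $\Pb_*\big(D<\infty,\ \max_{n<D}h(X_n)\geq r\big)\leq Cr^{-A}$ for $r\geq1$.
\end{lem}
\begin{proof}
Note that $\Pb_*\leq C\Pb$, and that on $\Cc_L$ all edges crossed after time $\Delta_L$ have positive height. On $\Kc$ we have $b(0)\geq a/2$ for $Q=Q_L$. So \eqref{e:d1} yields
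\[\Pb_*(\Kc\setminus S)\leq CL^{8d}e^{-2\lambda a}+CL^{-A}.\]
Letting $\lambda\to\infty$ and then $L\to\infty$ proves (a). The event in (b) is disjoint from $\Cc_r$. Its intersection with $\Ic$ is therefore controlled by Proposition \ref{p:conf}, and its intersection with $\Ic^c$ by Lemma \ref{l:perc}(b).
\end{proof}

Call a time $n\geq1$ a \emph{candidate} if
\[X_n=X_{n-1}+e_1,\qquad G_{X_n}\text{ holds},\qquad h(X_k)\leq h(X_n)-2a\quad\text{for all }k\leq n-2.\]
A candidate $n$ is a \emph{regeneration time} if $h(f_k)>h(f_n)$ for all $k>n$. Let $\tau_1<\tau_2<\cdots$ be the regeneration times, and put $\tau_0=0$. The heights $h(X_{\tau_k})$ increase by at least $a$ at each step. Set
\[\rho_k=\max_{\tau_{k-1}\leq n\leq\tau_k}|X_n-X_{\tau_{k-1}}|,\qquad\Ph=\Pb_*(\cdot\mid S).\]
Let $\Gc_k$ be generated by the walk up to time $\tau_k$ and the states of the edges that do not meet $X_{\tau_k}+H$.

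\begin{prop}\label{p:reg}
We have $\Pb(\Ic,\ \tau_1>\Delta_L)\leq CL^{-A}$ for $L\geq1$. Moreover, the following hold under both $\Pb_p$ and $\Ph$.
\begin{enumerate}
\item[(a)] Every $\tau_k$ is finite. For $k\geq1$, consider the walk after time $\tau_k$ together with the edges that meet $X_{\tau_k}+H$, translated by $-X_{\tau_k}$. Given $\Gc_k$, this pair has the law that the walk and the edges meeting $H$ have under $\Ph$.
\item[(b)] For every $k\geq1$, the probability that $\rho_k>r$ is at most $Cr^{-A}$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose $n$ is a candidate and $X_n=x$. No edge at $X_0,\dots,X_{n-2}$ meets $x+H$, and the edges at $X_{n-1}$ that meet $x+H$ belong to the gate at $x$. The edges of the gate at $0$ do not meet $x+H$ either. So, under $\Pb$ or $\Pb_*$, we have the following restart property. Given the walk up to time $n$ and the edges that do not meet $x+H$, the edges that meet $x+H$ and the walk until it next crosses an edge no higher than $f_n$ form a translated copy of the corresponding objects under $\Pb_*$. In particular, $n$ is a regeneration time with conditional probability $\Pb_*(S)\geq\kappa/2$.

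Let $L$ be large, and let $t_j=3j\sqrt L$ for $1\leq j\leq\sqrt L/3$. Call $j$ good if $n=\Delta_{t_j}+2$ is a candidate and all edges crossed during $(n,\Delta_{t_{j+1}}]$ are higher than $f_n$, or if $\Delta_{t_j}=\infty$. The vertex $z=X_{\Delta_{t_j}}$ is higher than all earlier ones. Hence none of the edges at $z+e_1$ has an endpoint visited before $z$. Given the walk up to time $\Delta_{t_j}$ and the edges at the earlier vertices, $j$ is therefore good with probability at least $p^{2d}(2d)^{-2}\kappa/2$. Whether it is good is determined by the corresponding information at time $\Delta_{t_{j+1}}$. On $\Cc_L$, a good $j$ with $t_{j+1}\leq L$ yields a regeneration time before $\Delta_L$, by property (ii). Thus
\[\Pb(\Ic,\ \tau_1>\Delta_L)\leq CL^{-A}+Ce^{-c\sqrt L}.\]
On $\Cc_L\cap\{\tau_1\leq\Delta_L\}$ we have $\rho_1\leq L^4+1$. As $A$ is arbitrary, this proves (b) for $k=1$.

There are almost surely no regeneration times on a finite cluster, so $\Ic=\{\tau_1<\infty\}$ up to a null set. On the event that $n$ is a regeneration time, all later edges are higher than $f_m$ for every $m\leq n$, and higher than $-a/2$. Whether $\tau_1=n$, and whether $S$ holds, is then decided by the first $n$ steps and the edges at $X_0,\dots,X_{n-1}$. The restart property now gives (a) for $k=1$. Finally, the regeneration times after $\tau_1$ are exactly those of the shifted walk, so (a) and (b) follow for all $k$ by induction.
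\end{proof}

Let $\mu=\mu(\ell)=\Eh X_{\tau_1}$, so that $h(\mu)\geq a$ and $|\mu|\leq C$. The strong law of large numbers and Proposition \ref{p:reg} show that
\begin{equation}\label{e:u}
u(\ell)=\mu/\|\mu\|,\qquad\Pb_p\text{-a.s.}
\end{equation}
We will also need estimates at the passage times $\sigma_t=\inf\{n\geq1:h(f_n)\geq t\}$.

\begin{lem}\label{l:wald}
Let $t\geq0$, and let $\psi$ be a linear functional of norm at most one with $\psi(\mu)=0$.
\begin{enumerate}
\item[(a)] Under both $\Pb_p$ and $\Ph$, with $\mathrm{E}$ denoting the expectation,
\[|\mathrm{E}\,\psi(X_{\sigma_t})|\leq C,\qquad\mathrm{E}\,\psi(X_{\sigma_t})^2\leq C(1+t),\qquad\mathrm{E}\max_{n\leq\sigma_t}|X_n|^2\leq C(1+t)^2.\]
\item[(b)] Let $B$ be an event determined by the edges of height at most $r\geq0$, together with additional randomness independent of $(\omega,X)$. Then
\[\big|\Eb_*[\psi(X_{\sigma_t});S\cap B]\big|\leq C(1+r)\,\Pb_*(B)^{1/2}.\]
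\end{enumerate}
\end{lem}
\begin{proof}
The index $\nu=\min\{k\geq1:\tau_k\geq\sigma_t\}$ is a stopping time for $(\Gc_k)$, and $\nu\leq C(1+t)$ deterministically. This gives the third bound in (a). The sequence $(\psi(X_{\tau_k}))_{k\geq1}$ is a martingale whose increments have bounded variance, and $|X_{\tau_\nu}-X_{\sigma_t}|\leq2\rho_\nu$. This gives the second bound, and reduces the first to $\mathrm{E}\rho_\nu\leq C$. If $\nu=k\geq2$, then $-1\leq t-h(X_{\tau_{k-1}})\leq d\rho_k$. Since the heights $h(X_{\tau_k})$ are spaced at least $a$ apart,
\[\mathrm{E}\rho_\nu\leq\mathrm{E}\rho_1+C\sum_{j\geq-1}\Eh[\rho_1;d\rho_1\geq j]\leq C.\]
The first bound also holds for $t<0$, when $\nu=1$.

For (b), adjoin the additional randomness to each $\Gc_k$, and take $k=\lceil(r+2)/a\rceil$. Every edge that meets $X_{\tau_k}+H$ has height greater than $r$, so $B\in\Gc_k$. By (a), applied after time $\tau_k$ when $\sigma_t>\tau_k$,
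\[\big|\Eh[\psi(X_{\sigma_t})\mid\Gc_k]\big|\leq C(1+\rho_1+\dots+\rho_k).\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

Since $|h(X_{\sigma_t})-t|\leq2$, part (a) implies that $\Eb_pX_{\sigma_t}=t\mu/h(\mu)+O(1)$, uniformly in $\ell$. The left-hand side is continuous at every $\ell$ for which no edge has height $t$, as one sees by truncating to a large box and using the third bound in (a). Letting $t\to\infty$, we conclude that $u$ is continuous in $\ell$.

\section{The strong bias limit}\label{s:limit}

We will approximate the regeneration displacement by a quantity that depends only on the order in which the walk discovers edges. The law of this order can be computed using Wilson's theorem \cite{W} (see also \cite[Section 4.1]{LP}), which we recall. Consider a random walk on a finite weighted directed graph, stopped at a root that is accessible from every vertex. Its loop erasure is distributed as the path to the root in a random spanning tree oriented towards the root, chosen with probability proportional to the product of its weights.

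\begin{proof}[Proof of Theorem \ref{t:main}(a)]
Let $R$ be large, and suppose that $\ell$ and $\ell'$ agree up to $R$. Both then have strength at least $R^2$, and we may use the same vector $e_1$ for both. Let $M$ be the largest integer such that $N:=(2M+1)^d\leq R/4$, and let $T$ be the exit time of $B(0,M)$. Let $\tau'$ be the first candidate $n\leq T$ such that $h(f_k)>h(f_n)$ for all $k\in(n,T]$. Set $\Phi=X_{\tau'}$ if $\tau'$ exists and $D>T$, and $\Phi=0$ otherwise.

Put $L=M^{1/4}$. On $\Cc_L\cap\{\tau_1\leq\Delta_{L/2}\}$ we have $\Delta_L\leq T$, and all edges crossed after time $\Delta_L$ are higher than $L/2+1$. Hence $\Phi=X_{\tau_1}\mathbf{1}_S$ on this event. The same identity holds $\Pb_*$-a.s.\ when the cluster of $0$ is contained in $B(0,M)$, since both sides then vanish. By Lemma \ref{l:perc}(b), Propositions \ref{p:conf} and \ref{p:reg}, and the Cauchy--Schwarz inequality, it follows that, for every $A$,
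\begin{equation}\label{e:trunc}
\big|\Eb_*\Phi-\Pb_*(S)\mu\big|\leq CR^{-A}.
\end{equation}
Also, $\|\Pb_*(S)\mu\|\geq c$. In view of \eqref{e:u}, it remains to compare the values of $\Eb_*\Phi$ for $\ell$ and $\ell'$.

Call a step a \emph{discovery} if it uses a directed edge that has not been used before, and list the discoveries up to time $T$ in order. We claim that $\Phi$ is a function of $\omega$ and this list. The first step out of a newly visited vertex is a discovery, so the candidates can be read from the list. After a candidate $n$, the first step along an edge no higher than $f_n$ starts from a vertex of $X_n+H$. Such a vertex was not visited before time $n$, so this step is also a discovery. The same applies to the step at time $D$, and the claim follows. Furthermore, the function in question involves $\ell$ only through the signs of $\ell\cdot z$ for $|z|\leq4M+6\leq R$. It is therefore the same for $\ell$ and $\ell'$.

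Fix $\omega$ and an initial part of the list that is not yet complete. Let $V\subseteq B(0,M)$ be the set of vertices visited so far. Form a directed graph on $V$ from the directed edges already used, and redirect all other open directed edges out of $V$ to a root. Give an edge from $x$ to $y$ the weight $e^{\ell\cdot(y-x)}$. The next discovery is the edge by which the walk on this graph reaches the root. A spanning tree has one outgoing edge at each vertex of $V$, so its weight is $e^{\ell\cdot z}$ for some $z\in\Zb^d$ with $|z|\leq N$. By Wilson's theorem, the probability of any given next discovery is
\begin{equation}\label{e:ratio}
\frac{\sum_zm_ze^{\ell\cdot z}}{\sum_zn_ze^{\ell\cdot z}},
\end{equation}
where the integers $0\leq m_z\leq n_z$ do not depend on $\ell$, vanish for $|z|>N$, and satisfy $\sum_zn_z\leq(2d)^N$.

Let $Z$ be the set of maximisers of $\ell\cdot z$ among those $z$ with $n_z>0$. Because $2N\leq R$, the set $Z$ is the same for $\ell'$. For both biases, \eqref{e:ratio} is within $(2d)^Ne^{-R^2}$ of $\sum_{z\in Z}m_z/\sum_{z\in Z}n_z$. There are at most $2dN$ discoveries, each with at most $2dN$ possible values. Hence the two laws of the list are within $e^{-R}$ in total variation. As $|\Phi|\leq M+1$, the result follows from \eqref{e:trunc}.
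\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(b)]
For fixed $\vec\ell$ and $R$, the biases $\lambda\vec\ell$ and $\lambda'\vec\ell$ agree up to $R$ once $\lambda$ and $\lambda'$ are large. So $U(\vec\ell\,)$ exists. For $R\geq R_A$, part (a) also gives
\begin{equation}\label{e:lock}
\|U(\vec\ell\,)-U(\vec\ell\,')\|\leq R^{-A}\quad\text{if }\operatorname{sgn}(\vec\ell\cdot z)=\operatorname{sgn}(\vec\ell\,'\cdot z)\text{ for all }|z|\leq R.
\end{equation}
An arrangement of $O(R^d)$ hyperplanes in $\Rb^d$ has $O(R^{d^2})$ faces. Thus the closure of the range of $U$ is covered by $O(R^{d^2})$ balls of radius $R^{-A}$, and has dimension at most $d^2/A$ for every $A$.

By the Borel--Cantelli lemma, for almost every $\vec\ell$ there is an $\varepsilon>0$ such that $|\vec\ell\cdot z|\geq\varepsilon|z|^{-d}$ for all $z\neq0$. The two remaining estimates follow from (a) with $R$ of order $\lambda^{1/(d+2)}$, and from \eqref{e:lock} with $R$ of order $\|\vec\ell\,'-\vec\ell\,\|^{-1/(d+1)}$.
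\end{proof}

\section{The planar staircase}\label{s:plane}

Let $d=2$. Fix a rational angle $\alpha$, and write $q=(\cos\alpha,\sin\alpha)$ and $q^\perp=(-\sin\alpha,\cos\alpha)$. We call $x\cdot q$ the \emph{level} of $x$, and keep the word height for $x\cdot\vec\ell$. Put $g(x)=x\cdot q^\perp$, and say that $g$ increases to the right. Both notions extend to edges through their midpoints. Choose the sign of $w=w_\alpha$ so that $g(w)>0$.

For a strong bias $\ell$ whose direction is close to $q$, the slope $s(\ell)=g(\mu)/(\mu\cdot q)$ is bounded, and
\[\psi_\ell(x)=g(x)-s(\ell)\,x\cdot q\]
vanishes at $\mu$. We will compare $\ell$ with the two biases
\[\ell_\lambda^\pm=\lambda q\pm\sqrt\lambda\,q^\perp,\]
which, in any fixed box and for large $\lambda$, rank edges by level and break ties in favour of the right or the left. By Theorem \ref{t:main}(a), the limits $s^\pm=\lim_{\lambda\to\infty}s(\ell_\lambda^\pm)$ and $\varphi(\alpha\pm)$ exist, and
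\[s^\pm=\tan\big(\varphi(\alpha\pm)-\alpha\big).\]
Theorem \ref{t:plane} will be deduced from the following two results. Constants do not depend on $\alpha$.

\begin{prop}\label{p:sandwich}
If $\|\ell_j\|\to\infty$ and $\ell_j/\|\ell_j\|\to q$, then all limit points of $s(\ell_j)$ lie in $[s^-,s^+]$.
\end{prop}

\begin{prop}\label{p:jump}
We have $s^+-s^-\geq e^{-C|w|}$.
\end{prop}

\subsection{Optimal paths}

Fix a number $t>0$ that is not the level of any edge, and a large integer $M$. A \emph{crossing} is an open path whose last edge is its only edge of level greater than $t$, and whose non-final vertices are distinct and lie in $B(0,M)$. A crossing $\pi$ is \emph{optimal} if, for each non-final vertex $v$ of $\pi$, the minimal level of an edge of $\pi$ after $v$ is at least the minimal level of an edge of any other crossing from $v$. It is \emph{right-optimal} if the same holds when edges are ordered first by level and then by $g$.

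Suppose that the direction of $\ell$ is close enough to $q$, depending on $t$ and $M$, and that the walk stays in $B(0,M)$ up to time $\sigma_t$. Then $\sigma_t$ is the first time at which it crosses an edge of level greater than $t$. Erasing the loops from $X_0,\dots,X_{\sigma_t-1}$ and appending the last step gives a crossing that ends at $X_{\sigma_t}$. We call this the \emph{crossing of the walk}.

\begin{lem}\label{l:opt}
Let $\|\ell\|\to\infty$ and $\ell/\|\ell\|\to q$. The probability that the walk stays in $B(0,M)$ up to time $\sigma_t<\infty$, but its crossing is not optimal, tends to zero uniformly in $\omega$ and the starting point. For $\ell=\ell_\lambda^+$, the same holds with `right-optimal' in place of `optimal'.
\end{lem}
\begin{proof}
Redirect to a single root all open edges that have level greater than $t$ or leave $B(0,M)$, and keep the part of the resulting finite network that the walk can reach. By Wilson's theorem, the loop erasure of the walk is the path to the root in a spanning tree chosen proportionally to the product of its conductances.

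Suppose that this path is a crossing which fails to be optimal at $v$, and let $f$ be an edge of minimal level after $v$. Deleting $f$ from the tree separates $v$ from the root. Some crossing from $v$ has all of its levels greater than that of $f$, and one of its edges reconnects the two parts. Exchanging $f$ for this edge multiplies the weight of the tree by a factor that tends to infinity. As only finitely many networks and trees are involved, the first claim follows. For $\ell^+_\lambda$, the factor also tends to infinity if the new edge has the same level as $f$ and lies to its right.
\end{proof}

\begin{lem}\label{l:order}
Let $\pi$ be an optimal crossing and $\pi^+$ a right-optimal crossing from the same vertex, ending at $Y$ and $Y^+$ respectively. Then $g(Y)\leq g(Y^+)+3$.
\end{lem}
\begin{proof}
Let $v$ be the last non-final vertex of $\pi^+$ that is also a non-final vertex of $\pi$. Let $\eta$ and $\eta^+$ be the parts of $\pi$ and $\pi^+$ after $v$. They have no other non-final vertex in common. If they share an edge, then it is the last edge of both, and the claim is clear. So assume that they are edge-disjoint.

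By the two optimality properties, $\eta$ and $\eta^+$ have the same minimal level $t_0$. If $t_0>t$, then each is a single edge, and the claim is again clear. Otherwise, let $f$ and $f^+$ be the leftmost edges of level $t_0$ on $\eta$ and $\eta^+$. Right-optimality implies that $f^+$ lies strictly to the right of $f$.

Starting from the midpoint of $f$, join the midpoints of the successive edges of $\eta$ by line segments, and stop on reaching level $t$. Do the same for $\eta^+$, starting from $f^+$. Each segment lies in the closed $\ell^1$-ball of radius $1/2$ about a non-final vertex other than $v$. Two such balls can meet only at the midpoint of an edge. Hence the two curves are disjoint. Both cross the strip between levels $t_0$ and $t$, so they end in the same left-right order as they start. Their endpoints are within distance $3/2$ of $Y$ and $Y^+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sandwich}]
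In the same environment, conditioned on $\Ic$, run walks from $0$ with biases $\ell_j$ and $\ell_j^+$. Let $Y$ and $Y^+$ be their positions at their respective times $\sigma_t$, where $t\geq1$. By Lemma \ref{l:wald}(a), we can choose $C$ and then $M$ so that, for large $j$, with probability at least $1/2$ both walks stay in $B(0,M)$ until these times and
\[|g(Y)-s(\ell_j)t|\leq C\sqrt t,\qquad|g(Y^+)-s(\ell^+_j)t|\leq C\sqrt t.\]
By Lemmas \ref{l:opt} and \ref{l:order}, with positive probability we also have $g(Y)\leq g(Y^+)+3$. Therefore $\limsup_js(\ell_j)\leq s^++Ct^{-1/2}$. Let $t\to\infty$. The lower bound follows by exchanging left and right.
\end{proof}

\subsection{Jumps at rational directions}

In this subsection, $\ell=\ell_\lambda^-$ and $\psi=\psi_\ell$, and the threshold for $\lambda$ may depend on the other fixed parameters. For large $\lambda$, the vector $e_1$ does not depend on $\lambda$, and it also maximises the level among unit lattice vectors. Write $a_0=e_1\cdot q$, and choose $e_2$ with $g(e_2)>0$. Then $|e_2\cdot q|\leq a_0$, and the second coordinate of $w$ is $|w|$. By \emph{column} $j$ we mean the line $je_2+\Zb e_1$.

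Let $k$ be the least integer such that $m:=k|w|\geq m_0$, where $m_0$ is a large constant to be chosen. It is important below that the constants $c$ and $C$ do not depend on $m$. Set
\[o=8e_1-2e_2,\qquad o'=o+kw,\qquad f_L=\{o,o+e_2\},\qquad f_R=\{o',o'+e_2\}.\]
The edges $f_L$ and $f_R$ have the same level $t_0\geq6a_0$. The \emph{switch} is the tree formed by these two edges and the following four paths.
\begin{itemize}
\item The \emph{bridge} is a self-avoiding path from $o+e_2$ to $o'$ of length at most $Cm$. It stays in the columns $-1,\dots,m-2$, and its edges have levels in $[t_0,t_0+4a_0]$. (Go up column $-1$, follow a level line, and come down column $m-2$.)
\item The \emph{stem} runs up column $0$, from $0$ to the first vertex $z$ on the bridge.
\item The \emph{left arm} runs up column $-2$, from $o$ to $x=o+12e_1$.
\item The \emph{right arm} runs up column $m-1$, from $o'+e_2$ to $y=x+kw+e_2+3e_1$.
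\end{itemize}
The paths in the switch from $z$ to $x$ and from $z$ to $y$ are its \emph{left} and \emph{right branches}. Both have minimal level $t_0$. For large $\lambda$, we have $h(x)+a<h(y)<h(x)+5$.

Let $V$ consist of the vertices of the stem, the bridge and the left arm, other than $0$, $x-e_1$ and $x$. Let $\Sigma$ be the event that
\begin{itemize}
\item every edge of the switch that does not meet $x+H$ is open, and
\item every edge that meets $V$ and does not belong to the switch is closed.
\end{itemize}
No edge involved in $\Sigma$ meets $x+H$. Finally, let $F$ be the event that $G_y$ holds and that the edges of the right arm which meet $x+H$ are open. This increasing event involves a bounded number of edges, all of which meet $x+H$.

\begin{proof}[Proof of Proposition \ref{p:jump}]
The idea is that the walk with bias $\ell^-_\lambda$ eventually passes through a switch and takes the left branch. The right branch provides another optimal crossing, which is on average further to the right by an amount of order $m$.

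\emph{Step 1: finding a switch.} Let $B_j$ be the following event, in which the switch is translated so that $x=X_{\tau_j}$. The event $\Sigma$ holds, and the loop erasure of $X_0,\dots,X_{\tau_j}$ ends with the stem followed by the left branch, and contains no other vertex of the switch. Then $B_j\in\Gc_j$. Let $J$ be the first $j$ for which $B_j$ occurs.

Under $\Pb_*$, the event $\Sigma\cap G_x$ for the untranslated switch has probability at least $e^{-Cm}$. On it, the walk goes straight up the stem with probability at least $c$. From $z$, it can leave $V$ only at $x-e_1$, through $f_R$, or through the first edge of the stem. As $\lambda\to\infty$, the conductances of the latter two edges become negligible compared with all those on the left branch. By \eqref{e:d1}, the walk thus leaves $V$ at $x-e_1$ with probability tending to one. It then steps to $x$ with probability at least $1/4$. This time is a candidate, and is a regeneration time with conditional probability at least $\kappa/2$. In that case $S$ holds, and since $h(x)\leq23a$, the vertex $x$ is one of the first $23$ regeneration points.

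Applying this after the times $\tau_1,\tau_{24},\tau_{47},\dots$, we obtain from Proposition \ref{p:reg} that
\[\Pb_p(J>1+23i)\leq(1-e^{-Cm})^i.\]
Also, $\Eb_ph(X_{\tau_j})\leq Cj$. Hence there is a $t\leq e^{Cm}$, which is not the level of an edge and does not depend on $\lambda$, such that the event
\[E_0=\{h(X_{\tau_J})+10<t\}\in\Gc_J\]
has probability at least $1/2$. From now on, the switch is translated so that $x=X_{\tau_J}$.

\emph{Step 2: a second optimal crossing.} In the same environment, run two further walks, each using its own independent randomness. The walk $X^+$ starts from $0$ and has bias $\ell_\lambda^+$. The walk $X'$ starts from $y$ and has bias $\ell$. Let $S'$ be the analogue of $S$ for $X'$, that is, the event that it only crosses edges higher than $\{y-e_1,y\}$. Let $Y$, $Y^+$ and $Y'$ be the positions of the three walks at their times $\sigma_t$. Put $E=E_0\cap F\cap S'$.

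Suppose that $E$ occurs, that the walks stay in $B(0,M)$ until they are stopped, and that the crossings $\pi$ of $X$ and $\pi'$ of $X'$ are optimal. After time $\tau_J$ the walk $X$ stays in $x+H$, so $\pi$ contains the stem and the left branch. Define $\tilde\pi$ by following $\pi$ up to $z$, then the right branch, and then $\pi'$. This is a crossing, by the definition of $B_J$ and because $\pi'$ stays in $y+H$. We check that it is optimal at each vertex $v$, for large $\lambda$.
\begin{itemize}
\item Let $v$ be $z$ or an earlier vertex. Both $\pi$ and $\tilde\pi$ have minimal level $t_0$ after $z$, so they have the same minimal level after $v$.
\item Let $v$ be a later vertex of the bridge. The minimal level of $\tilde\pi$ after $v$ is $t_0$. Every crossing from $v$ uses $f_L$, $f_R$ or the first edge of the stem, and so cannot do better.
\item Let $v\neq y$ be on the right arm. The minimal level of $\tilde\pi$ after $v$ is that of $\{v,v+e_1\}$, which is the greatest level of any edge at $v$.
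\item For $v$ on $\pi'$, use the optimality of $\pi'$.
\end{itemize}

If, in addition, the crossing of $X^+$ is right-optimal, then Lemma \ref{l:order} gives $\psi(Y^+)\geq\psi(Y')-C$. Here we used that the levels of $Y^+$ and $Y'$ are within $2$ of $t$. Off $E$, the same lemma applied to $\pi$ gives $\psi(Y^+)\geq\psi(Y)-C$.

For fixed $t$, Lemma \ref{l:wald}(a) and Proposition \ref{p:reg} bound the maximal displacements of the stopped walks in $L^2$, uniformly in $\lambda$. (For $X'$, this is on the event $E$.) By Lemma \ref{l:opt}, the events that we have excluded therefore make a negligible contribution if we let $\lambda\to\infty$ and then $M\to\infty$. We conclude that
\begin{equation}\label{e:compare}
\Eb_p[\psi(Y^+)-\psi(Y)]\geq\Eb_p[\psi(Y')-\psi(Y);E]-C-o(1)
\end{equation}
as $\lambda\to\infty$.

\emph{Step 3: the gain from the switch.} Condition on $\Gc_J$, and translate $x$ to the origin. By Proposition \ref{p:reg}(a), on $E_0$ the conditional expectation of $(\psi(Y')-\psi(Y))\mathbf{1}_E$ is $I/\Pb_*(S)$, where, with $W=S\cap F\cap S'$,
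\[I=\psi(y-x)\,\Pb_*(W)+\Eb_*[\psi(Y'-y);W]-\Eb_*[\psi(Y-x);W].\]
We have $\psi(y-x)=kg(w)+\psi(e_2+3e_1)\geq m-C$. By Harris' inequality, with $\Pb_*$-probability at least $c$, the event $F$ holds and there are infinite open paths from $x$ in $x+K$ and from $y$ in $y+K$. Applying Lemma \ref{l:success}(a) at $x$ and at $y$, we find that $\Pb_*(W)\geq c$.

To bound the last term of $I$, write
\[\mathbf{1}_{F\cap S'}=\mathbf{1}_F-\sum_{r\geq1}\mathbf{1}_{F\cap N_r},\]
where $N_r$ is the event that $S'$ fails, and that the greatest height reached by $X'$ before it fails lies in $[h(y)+r-1,h(y)+r)$. The event $F\cap N_r$ is determined by the randomness of $X'$ and the edges of height at most $h(x)+r+C$. By Lemma \ref{l:success}(b), its probability is at most $Cr^{-6}$. Lemma \ref{l:wald}(b) now gives
\[\big|\Eb_*[\psi(Y-x);W]\big|\leq C+C\sum_{r\geq1}r\cdot r^{-3}\leq C.\]
The middle term is bounded in the same way, with the roles of the two walks exchanged. Namely, we condition on $G_y$ instead of $G_x$, which has the same probability, and decompose $G_x\cap F\cap S$ according to the height at which $S$ fails. Thus $I\geq cm-C$, which is positive if $m_0$ is large. Since $\Pb_p(E_0)\geq1/2$, it follows from \eqref{e:compare} that
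\[\Eb_p[\psi(Y^+)-\psi(Y)]\geq cm-C-o(1).\]

\emph{Step 4: conclusion.} We have $\psi(Y^+)=\psi_{\ell_\lambda^+}(Y^+)+(s(\ell_\lambda^+)-s(\ell_\lambda^-))\,Y^+\cdot q$. Applying Lemma \ref{l:wald}(a) to each of $X$ and $X^+$, we obtain
\[\Eb_p[\psi(Y^+)-\psi(Y)]\leq\big(s(\ell_\lambda^+)-s(\ell_\lambda^-)\big)t+C+o(1).\]
Hence $(s^+-s^-)t\geq cm-C$. Fix $m_0$ so that the right-hand side is at least one. As $t\leq e^{Cm}$ and $m\leq m_0+|w|$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:plane}}

\begin{proof}[Proof of (a)]
By \eqref{e:lock}, $\varphi$ is continuous at every angle that is not rational. Let $\alpha$ be rational. Directions just to either side of $\alpha$ give the same sign to all lattice vectors $z$ with $|z|<|w_\alpha|$, so \eqref{e:lock} gives the upper bound on the jump. The lower bound follows from Proposition \ref{p:jump}, since $s^\pm$ are uniformly bounded. Proposition \ref{p:sandwich} shows that $\varphi(\alpha-)\leq\varphi(\alpha)\leq\varphi(\alpha+)$.

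Given $\alpha_1<\alpha_2$, cut the interval $(\alpha_1,\alpha_2)$ at the rational angles $\alpha$ with $|w_\alpha|\leq R$. This produces $O(R^2)$ open intervals. On each of them $\varphi$ oscillates by $O(R^{-3})$, by \eqref{e:lock}. Letting $R\to\infty$, we obtain
\[\varphi(\alpha_2-)-\varphi(\alpha_1+)=\sum_{\substack{\alpha\in(\alpha_1,\alpha_2)\\ \alpha\text{ rational}}}\big(\varphi(\alpha+)-\varphi(\alpha-)\big).\]
Every term is positive and the rational angles are dense, so $\varphi$ is strictly increasing.
\end{proof}

\begin{proof}[Proof of (b)]
By (a), the intervals $[\varphi(\alpha-),\varphi(\alpha+)]$ partition $\Rb$, and they are non-degenerate precisely for rational $\alpha$. So $\Theta$ is well defined, non-decreasing and onto, hence continuous, and its plateaux are as stated. No two plateaux share an endpoint, so the complement of their interiors is perfect. This complement is contained in the closure of the range of $\varphi$, and thus has dimension zero by Theorem \ref{t:main}(b).

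For large $\lambda$, the function $\varphi_\lambda$ is continuous and $|\varphi_\lambda(\alpha)-\alpha|<\pi/2$, so it is onto. Finally, suppose that $\lambda_j\to\infty$, $\alpha_j\to\alpha$ and $\varphi_{\lambda_j}(\alpha_j)\to\beta$. If $\alpha$ is not rational, then $\beta=\varphi(\alpha)$ by Theorem \ref{t:main}(a). If $\alpha$ is rational, then $\beta\in[\varphi(\alpha-),\varphi(\alpha+)]$ by Proposition \ref{p:sandwich}. In either case $\Theta(\beta)=\alpha$. Periodicity and compactness now give \eqref{e:inverse}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} M.~Barma and D.~Dhar, \emph{Directed diffusion in a percolation network}, J. Phys. C \textbf{16} (1983), 1451--1458.

\bibitem{BF} G.~Ben~Arous and A.~Fribergh, \emph{Biased random walks on random graphs}, Probability and statistical physics in St.~Petersburg, Proc. Sympos. Pure Math., vol.~91, Amer. Math. Soc., 2016, pp.~99--153.

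\bibitem{BGP} N.~Berger, N.~Gantert and Y.~Peres, \emph{The speed of biased random walk on percolation clusters}, Probab. Theory Related Fields \textbf{126} (2003), 221--242.

\bibitem{BC} A.~M. Bowditch and D.~A. Croydon, \emph{Biased random walk on supercritical percolation: anomalous fluctuations in the ballistic regime}, Electron. J. Probab. \textbf{27} (2022), no.~68, 1--22.

\bibitem{D} R.~Durrett, \emph{Oriented percolation in two dimensions}, Ann. Probab. \textbf{12} (1984), 999--1040.

\bibitem{F} A.~Fribergh, \emph{The speed of a biased random walk on a percolation cluster at high density}, Ann. Probab. \textbf{38} (2010), 1717--1782.

\bibitem{FH} A.~Fribergh and A.~Hammond, \emph{Phase transition for the speed of the biased random walk on the supercritical percolation cluster}, Comm. Pure Appl. Math. \textbf{67} (2014), 173--245.

\bibitem{G} G.~Grimmett, \emph{Percolation}, second ed., Springer, 1999.

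\bibitem{GM} G.~R. Grimmett and J.~M. Marstrand, \emph{The supercritical phase of percolation is well behaved}, Proc. Roy. Soc. London Ser. A \textbf{430} (1990), 439--457.

\bibitem{KTG} P.~T. Korda, M.~B. Taylor and D.~G. Grier, \emph{Kinetically locked-in colloidal transport in an array of optical tweezers}, Phys. Rev. Lett. \textbf{89} (2002), 128301.

\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on trees and networks}, Cambridge University Press, 2016.

\bibitem{NS} C.~M. Newman and D.~L. Stein, \emph{Random walk in a strongly inhomogeneous environment and invasion percolation}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{31} (1995), 249--261.

\bibitem{PP} M.~D. Penrose and A.~Pisztora, \emph{Large deviations for discrete and continuous percolation}, Adv. in Appl. Probab. \textbf{28} (1996), 29--52.

\bibitem{RN} C.~Reichhardt and F.~Nori, \emph{Phase locking, devil's staircases, Farey trees, and Arnold tongues in driven vortex lattices with periodic pinning}, Phys. Rev. Lett. \textbf{82} (1999), 414--417.

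\bibitem{RR} C.~Reichhardt and C.~J. Olson~Reichhardt, \emph{Devil's staircase and disordering transitions in sliding vortices and Wigner crystals on random substrates with transverse driving}, arXiv:cond-mat/0606749.

\bibitem{S} A.-S. Sznitman, \emph{On the anisotropic walk on the supercritical percolation cluster}, Comm. Math. Phys. \textbf{240} (2003), 123--148.

\bibitem{SZ} A.-S. Sznitman and M.~Zerner, \emph{A law of large numbers for random walks in random environment}, Ann. Probab. \textbf{27} (1999), 1851--1869.

\bibitem{W} D.~B. Wilson, \emph{Generating random spanning trees more quickly than the cover time}, Proceedings of the 28th Annual ACM Symposium on the Theory of Computing, 1996, pp.~296--303.

\end{thebibliography}

\end{document}
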